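\documentclass[11pt]{article}
\usepackage[a4paper, margin=2cm]{geometry}
\usepackage{amsmath, amssymb, amsthm, booktabs, tabularx}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\bp}{\boldsymbol p}
\newcommand{\bq}{\boldsymbol q}
\newcommand{\bt}{\boldsymbol t}
\newcommand{\E}{\mathbb E}
\newcommand{\Pair}{\mathcal P_{m,b}^{\mathrm{pair}}}

\title{Additive Functionals under Local Differential Privacy:\\ Short Proofs of Two General Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Issartel recently bounded from below, in terms of best polynomial approximation, the minimax risk of estimating an additive functional under local differential privacy. We give a one-page proof of this theorem. The idea is to study the expectation of an estimator as a polynomial in each parameter. A second-moment computation bounds this polynomial in the complex plane, so its coefficients of high degree are small, and this forces a large bias. No testing argument, concentration inequality or distance between mixtures is needed. The resulting bound is stronger than the original: the subtracted variance term disappears, the constant $3/32$ becomes $16/25$, and interactive mechanisms can be allowed. The same computation gives Issartel's second general lower bound.
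\end{abstract}

\section{Introduction}

Let $\mathcal P_S$ be the set of probability vectors on $[S]:=\{1,\ldots,S\}$, and let $X_1,\ldots,X_n$ be drawn independently from an unknown $\bp\in\mathcal P_S$. A function $\varphi:[0,1]\to\mathbb R$ determines the additive functional
\[
F_\varphi(\bp):=\sum_{x\in[S]}\varphi(p_x).
\]
For Shannon entropy and power sums, the minimax rates of estimating $F_\varphi(\bp)$ from the sample are governed by best polynomial approximation~\cite{JVHW,WY}.

\textit{Lower bounds under local differential privacy (LDP).} In the local model~\cite{DJW}, only a randomized version $Z_i$ of each $X_i$ is available. Issartel~\cite{Iss} proved two general lower bounds in this model, and used them to find the rates for entropy and power sums up to logarithmic factors. The main one, \cite[Theorem~1]{Iss}, involves polynomial approximation, and its proof occupies Sections~6--7 and most of Appendices~A--B of that paper. We know of no other proof. The second one, \cite[Theorem~2]{Iss}, involves a modulus of continuity.

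\textit{Contributions and organization.} We derive both bounds, in stronger forms, from one elementary lemma. Section~\ref{sec:idea} describes the approach and its relation to earlier work, and Section~\ref{sec:statements} states the results. The main theorem is proved in Section~\ref{sec:proof1} and the second in Section~\ref{sec:proof2}. Section~\ref{sec:interactive} extends the main theorem to interactive mechanisms. Beyond basic measure theory, we use only the Hahn--Banach and Riesz theorems and Cauchy's estimate for the coefficients of a polynomial.

\subsection{Statistical model and minimax risk}

Let $\alpha>0$. A mechanism $K_{1:n}\in\mathcal M_\alpha^n$ consists of Markov kernels $K_i$ from $[S]$ to arbitrary measurable spaces $\mathcal Z_i$, such that
\[
K_i(A\mid x)\leq e^\alpha K_i(A\mid x')
\qquad\text{for all $x,x'\in[S]$ and all measurable $A\subseteq\mathcal Z_i$.}
\]
Given $X_{1:n}$, the outputs $Z_i\sim K_i(\cdot\mid X_i)$ are drawn independently. We write $\E_{\bp}$ for the expectation when the inputs have law $\bp$, leaving the mechanism implicit. The minimax risk over a class $\mathcal P\subseteq\mathcal P_S$ is
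\[
R_{n,\alpha}(F_\varphi;\mathcal P)
:=\inf_{K_{1:n}\in\mathcal M_\alpha^n}\ \inf_{\widehat F}\ \sup_{\bp\in\mathcal P}\
\E_{\bp}\bigl[(\widehat F(Z_{1:n})-F_\varphi(\bp))^2\bigr].
\]

\section{The challenge of mixtures under LDP, and a way around it}
\label{sec:idea}

This section is informal, and the proofs do not depend on it.

\textit{The mixture approach.} The standard method~\cite{LNS,CL,JVHW,WY} starts from two product priors whose marginals have matching moments. One shows that the functional concentrates near different values under the two priors, and that no test can tell the two mixture laws apart. Under LDP these mixtures are not product measures. The central step of~\cite{Iss} overcomes this with a total variation bound, obtained from an orthogonal expansion indexed by the subsets of $[n]$. The concentration step then costs a variance term in the final bound.

\textit{Working with the mean of the estimator.} Suppose that an estimator has maximal risk $\rho^2$. Its mean is uniformly within $\rho$ of the functional. We show that, in each parameter separately, this mean is also within $2^{-L}\rho$ of a polynomial of degree $L$. For the second fact we apply Cauchy--Schwarz at a \emph{fixed} distribution $\bp$, where the functional is a constant that can be subtracted from the estimator. Both errors are thus proportional to $\rho$, and the fluctuations of the functional under a prior never enter. Table~\ref{tab:comparison} compares the two proofs.

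\begin{table}[ht]
\centering
\caption{Ingredients of the main lower bound.}
\label{tab:comparison}
\smallskip
\renewcommand{\arraystretch}{1.25}
\begin{tabularx}{\textwidth}{@{}XX@{}}
\toprule
In \cite{Iss} & Here\\
\midrule
Two fuzzy hypotheses (Lemma 2) & The bias is at most $\rho$\\
Concentration under the priors (Lemma 3) & Not needed\\
Total variation between mixtures (Theorem 3, Proposition 2, Lemmas B.1--B.5) & Replaced by Lemma~\ref{lem:growth} and Cauchy's estimate\\
$\chi^2$--$\mathrm{TV}^2$ Lipschitz property (Lemmas 5 and A.1) & The privacy condition for densities, \eqref{eq:privacy}\\
Duality and coordinatewise replacement (Lemmas 1 and 4) & Kept, and proved in Steps 2 and 3\\
\bottomrule
\end{tabularx}
\end{table}

\textit{Relation to earlier work.} From~\cite{Iss} we take the paired family of distributions, the product priors, the replacement of one coordinate at a time, and the observation that the likelihood is a product of affine functions. The random signs in Section~\ref{sec:proof2} also come from there.

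Bounding a risk through the bias and Cauchy--Schwarz is the principle of the constrained risk inequalities of Brown and Low~\cite{BL} and Cai and Low~\cite[Section~2]{CL}; see also~\cite{DSH}. The inequality of Cai and Low is the closest to our argument. It applies Cauchy--Schwarz under a mixture, and therefore involves both a prior variance and a $\chi^2$ divergence between mixtures. Paninski~\cite{Pan} treated the bias of entropy estimators as a problem of polynomial approximation. Complex analysis has been used for functional estimation in~\cite{PSW,PW}. Finally, Steps~2 and~3 below are related to the classical additivity of best approximation errors for sums of functions of separate variables~\cite{NS}.

\section{Two general lower bounds}
\label{sec:statements}

\subsection{The paired family}

We use the construction and notation of~\cite{Iss}.

\begin{definition}
For an integer $1\leq m\leq S/2$ and a real number $0<b\leq 1/(2m)$, let
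\[
\Pair:=\{\bp\in\mathcal P_S:\ p_{2j-1}+p_{2j}=2b\ \text{ for all } j\in[m]\}.
\]
The \emph{pair profile} of $\varphi$ is $\varphi_b(t):=\varphi(b(1+t))+\varphi(b(1-t))$, for $t\in[0,1]$.
\end{definition}

Throughout, $S\geq2$, $n\geq1$, $\alpha>0$, the class $\Pair$ is nonempty, and
\[
\varepsilon:=b(e^\alpha-1).
\]
Fix one member of the class. For $\bt\in[-1,1]^m$, let $\bp(\bt)\in\Pair$ be obtained from it by setting the $j$th pair equal to $(b(1+t_j),b(1-t_j))$ for each $j\in[m]$. The map $\bt\mapsto\bp(\bt)$ is affine, and
\begin{equation}
\label{eq:additive}
F_\varphi(\bp(\bt))=\text{constant}+\sum_{j\in[m]}\varphi_b(|t_j|).
\end{equation}

\subsection{The bound via polynomial approximation}

For $f\in C([0,1])$, write $E_L(f):=\inf_{\deg P\leq L}\sup_{t\in[0,1]}|f(t)-P(t)|$.

\begin{theorem}
\label{thm:main}
Let $\varphi$ be continuous, and let $L\geq0$ be an integer with $4en\varepsilon^2\leq L+1$. Then
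\begin{equation}
\label{eq:main}
R_{n,\alpha}(F_\varphi;\Pair)\ \geq\ \left(\frac{m\,E_L(\varphi_b)}{1+m2^{-L-1}}\right)^2.
\end{equation}
\end{theorem}

\paragraph{Discussion.} Theorem~1 of~\cite{Iss} assumes $S\geq3$, $\alpha\in(0,1)$ and
\[
L\geq\lceil\log_2(2m)\rceil,
\qquad\qquad
b\leq\frac1{2\sqrt e\,(e-1)}\sqrt{\frac{L+1}{n\alpha^2}}.
\]
With $V(f):=\max f-\min f$, its conclusion is
\begin{equation}
\label{eq:original}
R_{n,\alpha}(F_\varphi;\Pair)\ \geq\ \frac{m^2}{4}\left[\frac38E_L^2(\varphi_b)-\frac{V^2(\varphi_b)}{m}\right]_+.
\end{equation}
Since $e^\alpha-1\leq(e-1)\alpha$ on $(0,1)$, the condition on $b$ implies $4en\varepsilon^2\leq L+1$. The condition on $L$ implies $m2^{-L-1}\leq1/4$. Under these hypotheses, \eqref{eq:main} therefore gives
\[
R_{n,\alpha}(F_\varphi;\Pair)\ \geq\ \frac{16}{25}\,m^2E_L^2(\varphi_b),
\]
which implies~\eqref{eq:original}. Moreover, our bound is positive whenever $E_L(\varphi_b)>0$, so applications no longer need $m$ to be large enough to absorb $V^2(\varphi_b)$.

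\subsection{The complementary bound via local variation}

\begin{theorem}
\label{thm:local}
Let $\varphi:[0,1]\to\mathbb R$ be arbitrary, and let $t,t'\in[0,1]$ satisfy $mn\varepsilon^2(t-t')^2\leq1$. Then
\[
R_{n,\alpha}(F_\varphi;\Pair)\ \geq\ \frac{m^2}{8}\,|\varphi_b(t)-\varphi_b(t')|^2.
\]
\end{theorem}

Theorem~2 of~\cite{Iss} is this inequality with $1/16$ in place of $1/8$, for $\alpha\in(0,1)$ and all $t,t'\in[0,1]$ such that $16e(e-1)^2mb^2n\alpha^2(t-t')^2\leq1$. These pairs satisfy our condition, so that theorem follows as well.

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof1}

We first bound the mean of a statistic along a segment of distributions (Section~\ref{subsec:mean}), and then apply the bound to one pair at a time (Section~\ref{subsec:conclusion}).

\subsection{Controlling the mean of a statistic}
\label{subsec:mean}

\textit{Notation.} Fix $K_{1:n}\in\mathcal M_\alpha^n$. By privacy, the measures $K_i(\cdot\mid x)$ have densities $k_{i,x}$ with respect to $\lambda_i:=K_i(\cdot\mid1)$, with $k_{i,1}=1$ and $k_{i,x}\leq e^\alpha k_{i,x'}$ for all $x,x'$, outside one null set. On that set, redefine them all to be $1$. Under $\bp$, the density of $Z_i$ is $k_{i,\bp}:=\sum_xp_xk_{i,x}$. Setting $\kappa_i:=\min_xk_{i,x}$, we have
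\begin{equation}
\label{eq:privacy}
k_{i,\bp}\geq\kappa_i>0,
\qquad\qquad
|k_{i,x}-k_{i,x'}|\leq(e^\alpha-1)\kappa_i.
\end{equation}
For $\bp,\bq\in\mathcal P_S$, define
\[
h_i:=\frac{k_{i,\bq}-k_{i,\bp}}{k_{i,\bp}}(Z_i),
\qquad\qquad
D(\bp,\bq):=\sum_{i\in[n]}\E_{\bp}[h_i^2].
\]
Under $\bp$, the variables $h_i$ are bounded, centered and independent.

\begin{lemma}
\label{lem:growth}
Let $T=T(Z_{1:n})$ be a real statistic with $(\E_{\bp}[T^2])^{1/2}\leq\rho<\infty$. There is a polynomial $g$ such that $g(u)=\E_{(1-u)\bp+u\bq}[T]$ for $u\in[0,1]$, and
\[
|g(w)|\ \leq\ \rho\,\exp\bigl(|w|^2D(\bp,\bq)/2\bigr)
\qquad\text{for all } w\in\mathbb C.
\]
\end{lemma}

\begin{proof}
The likelihood ratio of $Z_{1:n}$ under $(1-u)\bp+u\bq$ against $\bp$ is $\prod_i(1+uh_i)$. We therefore take $g(w):=\E_{\bp}[T\prod_i(1+wh_i)]$. By Cauchy--Schwarz, independence and $\E_{\bp}[h_i]=0$,
\[
|g(w)|^2
\ \leq\ \rho^2\prod_{i}\E_{\bp}\bigl[|1+wh_i|^2\bigr]
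\ =\ \rho^2\prod_{i}\bigl(1+|w|^2\E_{\bp}[h_i^2]\bigr)
\ \leq\ \rho^2e^{|w|^2D(\bp,\bq)}.\qedhere
\]
\end{proof}

\subsection{Proof of the theorem}
\label{subsec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a mechanism and an estimator $\widehat F$, and let $\rho$ be the square root of its maximal risk over $\Pair$. We may assume that $\rho<\infty$ and $E_L(\varphi_b)>0$. Put $G(\bt):=\E_{\bp(\bt)}[\widehat F]$ for $\bt\in[0,1]^m$. This is a polynomial, because the likelihood ratio of $\bp(\bt)$ against $\bp(\boldsymbol0)$ is a polynomial in $\bt$ with bounded coefficients. By Jensen's inequality,
\begin{equation}
\label{eq:bias}
|G(\bt)-F_\varphi(\bp(\bt))|\leq\rho,\qquad \bt\in[0,1]^m.
\end{equation}

\textit{Step 1: In each variable, the coefficients of high degree are small.}
Fix all coordinates of $\bt$ except $t_j$, and let $\bp,\bq$ be the values of $\bp(\bt)$ at $t_j=0$ and $t_j=1$. Then $k_{i,\bq}-k_{i,\bp}=b(k_{i,2j-1}-k_{i,2j})$, so \eqref{eq:privacy} gives $|h_i|\leq\varepsilon$. Lemma~\ref{lem:growth}, applied to $T=\widehat F-F_\varphi(\bp)$, shows that $G(\bt)=F_\varphi(\bp)+g(t_j)$ for a polynomial $g(w)=\sum_\ell a_\ell w^\ell$ with
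\begin{equation}
\label{eq:growth}
|g(w)|\leq\rho\,\exp\bigl(n\varepsilon^2|w|^2/2\bigr),\qquad w\in\mathbb C.
\end{equation}
Apply Cauchy's estimate $|a_\ell|\leq r^{-\ell}\max_{|w|=r}|g(w)|$ with $r=2\sqrt e$. Since $n\varepsilon^2r^2\leq L+1$,
\begin{equation}
\label{eq:coefficients}
|a_\ell|\ \leq\ \rho\,e^{(L+1)/2}(2\sqrt e)^{-\ell}\ \leq\ \rho\,2^{-\ell}
\qquad\text{for all }\ell\geq L+1.
\end{equation}

\textit{Step 2: Removing the terms of low degree.}
By the Hahn--Banach theorem, there is a linear form of norm $2$ on $C([0,1])$ that vanishes on the polynomials of degree at most $L$ and takes the value $2E_L(\varphi_b)$ at $\varphi_b$. By the Riesz theorem, it is integration against a signed measure $\sigma$ with $|\sigma|([0,1])=2$. As $\sigma([0,1])=0$, the two parts of the Jordan decomposition $\sigma=\mu_1-\mu_0$ are probability measures. In particular, $|\int u^\ell\,\sigma(du)|\leq1$ for every $\ell$. Hence \eqref{eq:coefficients} gives, for each $j$ and all values of the other coordinates,
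\begin{equation}
\label{eq:one-coordinate}
\left|\int G(\bt)\,\sigma(dt_j)\right|\ \leq\ \sum_{\ell>L}|a_\ell|\ \leq\ 2^{-L}\rho.
\end{equation}

\textit{Step 3: Summing over the pairs.}
Consider the telescoping sum
\[
\nu:=\mu_1^{\otimes m}-\mu_0^{\otimes m}
=\sum_{j\in[m]}\mu_1^{\otimes(j-1)}\otimes\sigma\otimes\mu_0^{\otimes(m-j)}.
\]
Using \eqref{eq:additive}, then \eqref{eq:bias}, and then \eqref{eq:one-coordinate} for each summand, we obtain
\[
2mE_L(\varphi_b)
\ =\ \int F_\varphi(\bp(\bt))\,\nu(d\bt)
\ \leq\ 2\rho+\int G\,d\nu
\ \leq\ 2\rho+m2^{-L}\rho.
\]
Solving for $\rho$ proves~\eqref{eq:main}.
\end{proof}

\section{Proof of Theorem~\ref{thm:local}}
\label{sec:proof2}

We choose the orientation of the pairs by averaging, as in~\cite[Proposition~3]{Iss}, and then use Lemma~\ref{lem:growth} at the single point $w=1$.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Fix a mechanism and an estimator, with $\rho<\infty$ defined as above.

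\textit{Step 1: Choice of the signs.}
Let $\omega$ be uniform on $\{-1,1\}^m$, and set $\bp=\bp(t\omega)$ and $\bq=\bp(t'\omega)$. Then
\[
k_{i,\bq}-k_{i,\bp}=b(t'-t)\sum_{j\in[m]}\omega_j(k_{i,2j-1}-k_{i,2j}).
\]
The signs are orthonormal and $\int\kappa_i\,d\lambda_i\leq1$, so \eqref{eq:privacy} yields
\[
\E_\omega[D(\bp,\bq)]
\ \leq\ b^2(t-t')^2\sum_{i\in[n]}\sum_{j\in[m]}\int\frac{(k_{i,2j-1}-k_{i,2j})^2}{\kappa_i}\,d\lambda_i
\ \leq\ mn\varepsilon^2(t-t')^2\ \leq\ 1.
\]
Fix $\omega$ such that $D(\bp,\bq)\leq1$.

\textit{Step 2: Comparing the means.}
Lemma~\ref{lem:growth}, with $T=\widehat F-F_\varphi(\bp)$ and $w=1$, gives $|\E_{\bq}[\widehat F]-F_\varphi(\bp)|\leq\sqrt e\,\rho$. We also have $|\E_{\bq}[\widehat F]-F_\varphi(\bq)|\leq\rho$. By~\eqref{eq:additive},
\[
m|\varphi_b(t)-\varphi_b(t')|\ =\ |F_\varphi(\bp)-F_\varphi(\bq)|\ \leq\ (1+\sqrt e)\rho.
\]
The theorem follows because $(1+\sqrt e)^2<8$.
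\end{proof}

\section{Extension to interactive mechanisms}
\label{sec:interactive}

This section is not needed for the theorems of~\cite{Iss}. The orthogonal expansion in that paper relies on the independence of the outputs $Z_i$. We show that our argument can do without it.

Let $Z$ be the whole transcript of a protocol. Call the protocol a \emph{factorized $\alpha$-LDP mechanism} if, given $X_{1:n}=x_{1:n}$, the transcript has a density of the form
\[
z\mapsto\prod_{i\in[n]}k_{i,x_i}(z),
\qquad\text{where } 0<k_{i,x}\leq e^\alpha k_{i,x'}<\infty\ \text{ for all } i,x,x',
\]
with respect to a fixed measure. This factorization is standard in communication complexity. Sequentially interactive mechanisms with standard Borel outputs have this form: take the law of $Z$ under the inputs $(1,\ldots,1)$ as the reference measure, and take for $k_{i,x}$ the density of $K_i(\cdot\mid x,z_{1:i-1})$ with respect to $K_i(\cdot\mid1,z_{1:i-1})$. So do blackboard protocols with countably many transcripts, when the transcript is $\alpha$-differentially private in each input. There, $k_{i,x}(z)$ is the product of the conditional probabilities of the messages of user $i$ along an attainable transcript $z$. See~\cite{DR} for these models.

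\begin{proposition}
\label{prop:interactive}
Theorem~\ref{thm:main} remains true when the infimum defining the risk runs over all factorized $\alpha$-LDP mechanisms.
\end{proposition}

\begin{proof}
Under $\bp$, the transcript has density $\prod_ik_{i,\bp}$, and \eqref{eq:privacy} still holds. Define $h_i$ as before, now evaluated at $Z$. In Step~1 of Section~\ref{subsec:conclusion}, the likelihood ratio is again $\prod_i(1+uh_i)$, with $|h_i|\leq\varepsilon$. Independence was used only to obtain~\eqref{eq:growth}, so it suffices to reprove that inequality.

The polynomial $s\mapsto\E_{\bp}[\prod_i(1+sh_i)]$ equals $1$ on $[0,1]$, and hence on $\mathbb R$. Let $w\in\mathbb C$ and $A:=1+\varepsilon^2|w|^2$. Since $0\leq|1+wh_i|^2\leq A+2\operatorname{Re}(w)h_i$, we have
\[
\E_{\bp}\Bigl[\prod_i|1+wh_i|^2\Bigr]
\ \leq\ A^n\,\E_{\bp}\Bigl[\prod_i\Bigl(1+\frac{2\operatorname{Re}(w)}{A}\,h_i\Bigr)\Bigr]
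\ =\ A^n\ \leq\ e^{n\varepsilon^2|w|^2}.
\]
Cauchy--Schwarz, applied to $g(w)=\E_{\bp}[T\prod_i(1+wh_i)]$, now gives~\eqref{eq:growth}.
\end{proof}

The lower bounds for entropy and power sums in \cite[Corollaries~1 and~4]{Iss} are deduced there from~\eqref{eq:original} and deterministic estimates on $\varphi_b$. By Proposition~\ref{prop:interactive}, they hold for these interactive mechanisms too.

\end{document}
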